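# ON GRAVITATIONAL SHOCK WAVES ON GENERAL BLACK HOLE HORIZONS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The field of massless particles travelling along a horizon is usually obtained by shifting a null coordinate. Sfetsos gave the conditions for this construction in warped product backgrounds with matter, and concluded that there is no solution for a single particle on an extremal charged black hole. We prove an existence and uniqueness theorem that needs no symmetry. In Einstein gravity coupled to scalars and form fields, in any dimension, every distribution of massless particles on a compact non-expanding black hole horizon produces an exact shock wave. On a non-extremal horizon the wave is a positive shift. On an extremal horizon a shift never suffices: it must be accompanied by a constant rescaling of advanced time, which we compute. The solution is smooth in the extremal limit. We give closed forms for the extremal Reissner–Nordström, Kerr–Newman–(Anti)-de Sitter and BTZ black holes, and the shock wave equation for Myers–Perry black holes with arbitrary spins.

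## 1. Introduction

A particle that falls towards a black hole long before the time of observation is blueshifted until its own gravitational field matters. That field is a shock wave on the horizon. It underlies both 't Hooft's black hole $S$-matrix [1] and the holographic description of chaos [2], so one would like to know which horizons admit it.

Dray and 't Hooft [3] carried the flat space wave of Aichelburg and Sexl [4] over to the Schwarzschild horizon, using Penrose's method of cutting and pasting [5]. The charged case was treated in [6]. Sfetsos [7] found the conditions for such a wave in the metrics $2A(u,v)\,du\,dv+g(u,v)\,h_{ij}dx^idx^j$ with matter and a cosmological constant. They include a linear equation for the shift of $v$, which he solved case by case. For the Reissner–Nordström black hole the shift diverges in the extremal limit. He concluded that a single particle cannot move along the extremal horizon, and that a partner of negative energy is needed.

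Rotation has since been included. Balasin [8] set up the problem for stationary black holes. The shift equation was derived for Kerr–Newman and Kerr–AdS in [9, 10, 11, 12], and for five-dimensional black holes with equal spins in [13]. These works use a pure shift on a non-extremal horizon. In the theory of null shells [14], Blau and O'Loughlin [15] and Manzano and Mars [16] computed the surface stress tensor for general ways of gluing along a horizon. Affine gluing maps appear in both papers, and degenerate horizons in [16, 17]. That theory leads from a gluing map to its source. To our knowledge the inverse problem, with the source prescribed, has not been settled in general, nor solved for a particle on an extremal black hole.

We solve this inverse problem here. Section 2 gives the necessary and sufficient conditions for a shock wave on an arbitrary null hypersurface. It then proves our main result, Theorem 2: on a black hole horizon these conditions can be met for every source, whatever the dimension, topology, rotation or temperature. On a Killing horizon the resulting spacetime is unique among those obtained by regluing along the generators. Section 3 treats the extremal Reissner–Nordström black hole, where a single particle does have an exact field and the divergence of [7] is removed by a time translation. Section 4 treats rotating black holes, and section 5 discusses the scope of the results. The local geometry, the matter equations and a causal argument are in Appendices A, B and C.

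## 2. General results

### 2.1. Conditions for a shock wave

Consider a smooth solution of $G_{\mu\nu}=8\pi T_{\mu\nu}$ in $d\ge3$ dimensions, with signature $(-+\dots+)$. The matter consists of scalars with an arbitrary potential and of form fields, as specified in Appendix B. This class includes a cosmological constant, Einstein–Maxwell theory and the dilaton theories of [7]. It obeys the null energy condition.

Let $\mathcal H$ be a smooth null hypersurface whose generators are labelled by the points $x^A$ of a connected manifold $S$. Let $V$ be an affine parameter increasing to the future, and put $k=\partial_V$. We cut spacetime along $\mathcal H$ and reattach the past side ($-$) to the future side ($+$) by a diffeomorphism of $\mathcal H$ that preserves each generator:

$$V_-=\Phi(V_+,x),\qquad \Phi_{,V}>0 . \tag{2.1}$$

We call the result a *shock wave of density* $\rho$ if the metric is continuous, the matter equations hold as distributions, and

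$$G^{\mu\nu}=8\pi T^{\mu\nu}+8\pi\rho\,k^\mu k^\nu\,\delta(U). \tag{2.2}$$

Here $k=\partial/\partial V_-$, and $U$ vanishes on $\mathcal H$ with $k_\mu=-\partial_\mu U$ there. A particle of momentum $p\,k$ on the generator $x_0$ has $\rho=p\,\delta(x,x_0)$, with the delta function normalized by the area element.

The metric is continuous exactly when (2.1) preserves the metric $h_{AB}$ induced on $\mathcal H$ [14]. By the Raychaudhuri equation, the $(d-2)$-th root of the area element is a concave function of $V$ on each generator. If a point is moved by (2.1), this function takes the same value at the point, its image and its preimage. It is then constant between the last two. So a gluing that moves a dense set of points requires $k$ to have zero expansion, which we assume from now on.

The Raychaudhuri equation now gives zero shear and $T(k,k)=0$. Hence $h_{AB}$ is independent of $V$, every map (2.1) preserves it, and $\mathcal H$ is totally geodesic. The connection on $\mathcal H$ has the form

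$$\nabla_kk=0,\qquad \nabla_Ak=\nabla_k\partial_A=\omega_Ak,\qquad \nabla_A\partial_B=\hat\Gamma^C_{AB}\partial_C+\chi_{AB}k . \tag{2.3}$$

Hats, and below $D_A$ and $\triangle$, refer to the metric $h$. The tensor $\chi_{AB}$ is the second fundamental form of the surfaces $V=\text{const}$ along their second null normal $n$, with $g(n,k)=-1$.

Appendix B shows that the matter fields join across $\mathcal H$ without surface sources for every $\Phi$. It also shows that the Ricci tensor obeys $R(k,\partial_A)=0$ and $\partial_VR_{AB}=0$. By Appendix A, $\omega_A$ is then independent of $V$ and

$$\chi_{AB}=\chi^0_{AB}+V\chi^1_{AB},\qquad \chi^1_{AB}=D_{(A}\omega_{B)}+\omega_A\omega_B+\tfrac12\big(R_{AB}-\hat R_{AB}\big). \tag{2.4}$$

Define

$$\theta_0=h^{AB}\chi^0_{AB},\qquad L=-\triangle-2\omega^A\partial_A-h^{AB}\chi^1_{AB}=-(D+\omega)^2+\tfrac12\hat R-8\pi T(k,n). \tag{2.5}$$

This $L$ is the stability operator of marginally trapped surfaces [18, 19]. A *cut* is a surface $V=f(x)$ in $\mathcal H$. Its expansion along its transverse future null normal is (Appendix A)

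$$\theta[f]=\theta_0-Lf . \tag{2.6}$$

The two sides induce torsion-free connections $\nabla^\pm$ on $\mathcal H$. Both preserve $h$, so $\nabla^+_XY-\nabla^-_XY=\gamma(X,Y)\,k$ for a symmetric tensor $\gamma$, which is the jump of the transverse curvature. We use the junction theorem of Barrabès and Israel [14] (see [16] for general $d$). It states that the singular part of the Einstein tensor is that of a shell with pressure proportional to $\gamma(k,k)$, current proportional to $\gamma(k,\partial_A)$, and density $-h^{AB}\gamma_{AB}/8\pi$. In the coordinates $(V=V_+,x)$, Appendix A gives

$$\begin{aligned}
&\gamma_{VV}=-\Phi_{,VV},\qquad \gamma_{VA}=-\Phi_{,VA},\\
&\gamma_{AB}=-D_AD_B\Phi-2\omega_{(A}\partial_{B)}\Phi+\Phi_{,V}\,\chi_{AB}(V)-\chi_{AB}(\Phi).
\end{aligned}\tag{2.7}$$

These are a special case of the formulae of [16]. The pressure and current vanish exactly when $\Phi_{,V}$ is a constant $\beta$. For $\Phi=\beta V-f(x)$ the $V$-dependence of $\gamma_{AB}$ cancels by (2.4), leaving

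$$\gamma_{AB}=D_AD_Bf+2\omega_{(A}\partial_{B)}f+\chi^1_{AB}f+(\beta-1)\chi^0_{AB}.$$

Taking the trace, we obtain the following.

**Theorem 1.** *A gluing (2.1) that moves a dense set of points is a shock wave of density $\rho$ if and only if $\mathcal H$ is non-expanding and*

$$V_-=\beta V_+-f(x),\qquad \beta=\text{const}>0, \tag{2.8}$$

$$Lf-(\beta-1)\,\theta_0=8\pi\rho . \tag{2.9}$$

*On a non-expanding $\mathcal H$ the same equivalence holds for every gluing (2.1).*

The result is exact in $f$ and $\beta$. For a point particle, (2.9) is solved in distributions. Then $f$ is smooth away from the particle's generator and is the limit of the solutions for smooth densities, as for the wave of [4].

For the metrics of [7] we have $\omega=0$ and $h^{AB}\chi_{AB}=-(d-2)g_{,u}/2gA$. With $\beta=1$, (2.9) is the shift equation found there, up to the normalization of $p$. The conditions $g_{,v}=0$ and $A_{,v}=0$ of [7] say that $\mathcal H$ is non-expanding and that $v$ is affine. The remaining conditions, on $T_{vv}$, on the dilaton and on the cancellation of $v$ from the shift equation, follow automatically.

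A geodesic crossing the wave has continuous momentum $P_\mu$. Writing $E=-P_V$ and using (2.8),

$$E_+=\beta E_-,\qquad P^+_A=P^-_A+E_-\,\partial_Af . \tag{2.10}$$

So the displacement and refraction described in [7] are accompanied by a change of energy that is the same on all generators.

### 2.2. Existence and uniqueness

We now assume that $\mathcal H$ is a black hole horizon in the following sense.

**(H)** $\mathcal H$ is non-expanding, $S$ is compact, and the generators are complete, so that $\mathcal H=\mathbb R\times S$.

**(B)** There is a $d$-dimensional region $N$ with smooth boundary, carrying a smooth proper function $t:N\to\mathbb R$ that has timelike gradient and increases to the future, such that:

1. $\partial N$ is the disjoint union of a timelike hypersurface $\mathcal T$ and of null hypersurfaces having $N$ on their past side. One of these, $\mathcal H_+$, is $\mathcal H$ or the part of $\mathcal H$ to the future of a cut.
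2. The level sets $\mathcal T_t$ of $t$ on $\mathcal T$ have negative expansion along the future null normal that points into $N$.
3. Some future-directed causal curve in $N$ runs from $\mathcal T$ to $\mathcal H_+$.

For a non-extremal black hole, (H) refers to the horizon continued through its bifurcation surface, as in [3]. Condition (B) describes an ordinary exterior. For a stationary, asymptotically flat or AdS black hole, $N$ is the region between the future horizon and a large cylinder, and $t$ labels the translates of a spacelike slice crossing that horizon. Other black holes may be present. No symmetry is assumed.

Appendix C proves the one consequence of (B) that we need:

$$\text{if }\min f\text{ is large enough, then }\theta[f]<0\text{ at some point of }S. \tag{2.11}$$

We also use the following facts about operators of the form (2.5) on a compact connected manifold ([18], Lemmas 4.1 and 4.2). There is a real eigenvalue $\lambda$ such that all eigenvalues have real part at least $\lambda$. Its eigenspace is spanned by a positive function $\psi$. The adjoint $L^\dagger$ has the same principal eigenvalue, with a positive eigenfunction $\Gamma$. If $\lambda>0$ and $Lf\ge0$ is not identically zero, then $f>0$. We put

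$$\Theta=-\oint_S\Gamma\,\theta_0 . \tag{2.12}$$

First, $\lambda$ cannot be negative. Otherwise $\theta[s\psi]=\theta_0-s\lambda\psi$ would be positive everywhere for large $s$, contradicting (2.11).

If $\lambda>0$, then $L$ is invertible and $\beta=1$, $f=8\pi L^{-1}\rho$ solves (2.9).

If $\lambda=0$, the range of $L$ consists of the functions orthogonal to $\Gamma$. Hence there is an $f_0$ with $Lf_0=\theta_0+\Theta/\oint\Gamma$. The cuts $f_0+s\psi$ are arbitrarily late and have the constant expansion $-\Theta/\oint\Gamma$, so (2.11) forces $\Theta>0$. Equation (2.9) is solvable exactly when $8\pi\rho+(\beta-1)\theta_0$ is orthogonal to $\Gamma$, that is, when

$$\beta=1+\frac{8\pi}{\Theta}\oint_S\Gamma\rho . \tag{2.13}$$

For $\rho\ge0$ this number is at least 1, so it is admissible in (2.8).

It remains to compare two solutions $(\beta,f)$ and $(\beta',f')$ with the same density. The second is the first composed with the map $V\mapsto\beta_0V-f_0$, where $\beta_0=\beta'/\beta$ and $f_0=(f'-f)/\beta$. This map solves (2.9) with $\rho=0$. Conversely, composing with such a map leaves $\rho$ unchanged. The maps with $\rho=0$ form a one-parameter group $\mathcal G$. It is given by $f_0=(\beta_0-1)L^{-1}\theta_0$ if $\lambda>0$, and by $\beta_0=1$, $f_0=s\psi$ if $\lambda=0$. We have proved our main result.

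**Theorem 2.** *Assume (H) and (B), and let $\rho\ge0$ be any density that is not identically zero. Then a shock wave of density $\rho$ exists, and exactly one of the following holds.*

*(I) $\lambda>0$. There is exactly one solution with $\beta=1$, and its shift $f$ is positive everywhere.*

*(II) $\lambda=0$ and $\Theta>0$. There is no solution with $\beta=1$. Every solution has the rescaling $\beta>1$ given by (2.13).*

*In both cases the gluing maps of density $\rho$ form a single orbit of $\mathcal G$.*

For non-degenerate horizons, the inequality $\lambda>0$ was obtained under related hypotheses by Hollands and Wald [20] and by Mars [19], for other purposes. Condition (B) served only to show that $\lambda>0$, or that $\lambda=0$ and $\Theta>0$. The conclusions therefore hold whenever this can be checked directly.

### 2.3. Killing horizons and the extremal limit

Let $\xi$ be a complete Killing field that preserves the matter fields, is tangent to the generators, and is future-directed at late $V$. Its flow preserves $\nabla$, so it has $\gamma=0$ and coincides with $\mathcal G$. In particular it is affine with constant slope, and we can choose $V$ so that

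$$\xi=(1+\kappa V)\,k\quad\text{on }\mathcal H, \tag{2.14}$$

where $\kappa$ is the surface gravity. Inserting the flow of (2.14) into (2.9) gives

$$L1=-\kappa\,\theta_0,\qquad\text{and hence}\qquad \lambda\oint\Gamma=\kappa\,\Theta , \tag{2.15}$$

a relation also studied in [19]. Thus case (II) occurs exactly when $\kappa=0$. Since $\mathcal G$ acts by symmetries of the future side, *the shock wave spacetime of a given density is unique up to isometry*. By (2.15), Theorem 2 also applies to any Killing horizon obeying (H) that has $\kappa\ge0$ and $\theta_0<0$.

Consider next a family of Killing horizons, with $h,\omega,\theta_0,\kappa$ and $\rho\ge0$ depending smoothly on a parameter. Suppose one member is extremal with $\Theta>0$. The linear map

$$(f,b)\mapsto\Big(Lf-b\,\theta_0,\ \oint f\Big)$$

sends $H^{j+2}(S)\times\mathbb R$ to $H^j(S)\times\mathbb R$, for any Sobolev index $j$. At the extremal member it is bijective, by the argument leading to (2.13). So it is invertible for nearby members, with a smoothly varying inverse. Hence *the solution $(\beta,f)$ normalized by $\oint f=0$ is smooth through extremality*.

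For $\kappa>0$, (2.15) shows that the equivalent pure shift is

$$f_{\rm shift}=\frac{\beta-1}{\kappa}+f . \tag{2.16}$$

The shift therefore always has a pole at $\kappa=0$. Its residue is constant on $S$ and is fixed by (2.13). The pole is removed by a time translation of one side.

Finally, (2.9) can be read off from the scalar wave operator. Let $\Psi$ be any function near the cut $V=0$ that equals $f$ on the cut and obeys $(\xi+\kappa)\Psi=1-\beta$. Appendix A shows that (2.9) is equivalent to

$$\Box\Psi\big|_{V=0}=-8\pi\rho . \tag{2.17}$$

In the examples we use ingoing coordinates, take the cut $v=0$, and choose $\Psi$ independent of $r$. With $w=\kappa f+\beta-1$, we then have on the cut

$$\xi\Psi=-w,\qquad \xi^2\Psi=\kappa w,\qquad \xi\,\partial_\phi\Psi=-\kappa\,\partial_\phi f . \tag{2.18}$$

The coefficient of $w$ in $\Box\Psi$ is $\theta_0$. For $\kappa=0$ we have $V=v$.

## 3. The extremal Reissner–Nordström black hole

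For the metric $ds^2=-W(r)\,dv^2+2\,dv\,dr+r^2d\Omega^2_{d-2}$, equation (2.17) reads

$$\triangle_{(d-2)}f-(d-2)\,r_+\,(\kappa f+\beta-1)=-8\pi r_+^2\rho , \tag{3.1}$$

where $\triangle_{(d-2)}$ is the Laplacian of the unit sphere, whose volume we call $\Omega_{d-2}$. The extremal charged black hole has $W=(1-(r_+/r)^{d-3})^2$ and mass $M=(d-2)\Omega_{d-2}r_+^{d-3}/8\pi$.

Place one particle at the pole $\vartheta=0$. Integrating (3.1) over the sphere fixes $\beta$, and the remaining equation integrates once:

$$\beta=1+\frac pM,\qquad \frac{df}{d\vartheta}=-\frac{8\pi p}{\Omega_{d-2}\,r_+^{d-4}}\ \frac{1}{\sin^{d-3}\vartheta}\int_\vartheta^\pi\sin^{d-3}s\,ds . \tag{3.2}$$

In four dimensions the exact field of the particle is thus given by the gluing

$$v_-=\Big(1+\frac pM\Big)v_++2p\,\ln(1-\cos\vartheta). \tag{3.3}$$

In five dimensions $f=(2p/\pi r_+)(\pi-\vartheta)\cot\vartheta$. These profiles are singular only at the particle. The non-existence found in [7] is therefore a property of the ansatz $\beta=1$, and no negative energy is needed.

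It is instructive to recover (3.3) from the non-extremal solution of [7], which in our normalization is

$$f_{\rm shift}=2p\sum_{l\ge0}\frac{2l+1}{l(l+1)+2\kappa r_+}\,P_l(\cos\vartheta).$$

The term $l=0$ equals $p/\kappa r_+$, which is the pole in (2.16) with $\beta=1+p/r_+$. As $\kappa\to0$ the other terms sum to $-2p\ln(1-\cos\vartheta)$ plus a constant.

## 4. Rotating black holes

### 4.1. The Kerr–Newman–(Anti)-de Sitter black hole

Put $x=\cos\vartheta$, $P=1-x^2$, $\Sigma=r^2+a^2x^2$, $\Delta_x=1+\Lambda a^2x^2/3$ and $\Xi=1+\Lambda a^2/3>0$. In ingoing coordinates $\sqrt{-g}=\Sigma/\Xi$ and

$$\Sigma\,g^{-1}=\Delta_r\partial_r^2+2\partial_r\big((r^2+a^2)\partial_v+a\Xi\partial_\phi\big)+P\Delta_x\partial_x^2+\frac{(aP\partial_v+\Xi\partial_\phi)^2}{P\Delta_x},$$

with $\Delta_r=(r^2+a^2)(1-\Lambda r^2/3)-2Mr+Q^2$. On the horizon let $R=r_+^2+a^2$. Then $\xi=\partial_v+\Omega\partial_\phi$ with $\Omega=a\Xi/R$, and the area element is $(R/\Xi)\,dx\,d\phi$. Equations (2.17) and (2.18) give

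$$\partial_x(P\Delta_x\partial_xf)+\frac{\Xi^2\Sigma^2}{R^2P\Delta_x}\partial_\phi^2f-2\Omega\Big(r_++\frac{\kappa\Sigma}{\Delta_x}\Big)\partial_\phi f-\Big(2r_+-\frac{\kappa a^2P}{\Delta_x}\Big)w=-8\pi\Sigma\rho . \tag{4.1}$$

For $\beta=1$ and $Q=0$, the left side is the operator found by Blake and Davison [12] from the linearized Einstein equations.

At extremality $w=\beta-1$, and the derivative terms integrate to zero against $dx\,d\phi$. Hence $\Gamma=\Sigma$, and a particle at $x_0$ produces

$$\beta=1+\frac{\Xi\,(r_+^2+a^2x_0^2)}{r_+(r_+^2+a^2)}\;p . \tag{4.2}$$

For a particle on the axis, $x_0=1$, equation (4.1) integrates to $P\Delta_xf'=2\Xi p\,(1+x)$. With $\epsilon^2=-\Lambda a^2/3$ we get

$$f=p\,\big[-2\ln(1-x)+(1+\epsilon)\ln(1-\epsilon x)+(1-\epsilon)\ln(1+\epsilon x)\big], \tag{4.3}$$

which is real for either sign of $\Lambda$. For $\Lambda=0$ we have $r_+=M$, and we find (3.3) again. The same gluing map thus describes a polar particle on every extremal Kerr–Newman black hole, including extremal Kerr.

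For $\Lambda=0$ the solution can be written for any position $(x_0,\phi_0)$ off the axis and any $\kappa\ge0$. Here $\theta_0<0$, because $\kappa<r_+/R$. We take $\beta=1$ if $\kappa>0$, and (4.2) if $\kappa=0$. On the mode $e^{im\phi}$ the homogeneous equation is the spheroidal equation

$$(Py')'+\Big[a^2\nu^2P-2(r_++ima)\,\nu-\frac{m^2}{P}\Big]y=0,\qquad \nu=\kappa+im\Omega .$$

Let $y_m(x)$ be its solution regular at $x=1$. Then $y_m(-x)$ is regular at $x=-1$, and matching the two at $x_0$ gives

$$f=-\frac{2p\,\Sigma(x_0)}{R}\sum_{m\in\mathbb Z}\frac{y_m(x_>)\,y_m(-x_<)}{y_m(0)\,y_m'(0)}\;e^{im(\phi-\phi_0)} , \tag{4.4}$$

where $x_>$ and $x_<$ are the larger and smaller of $x$ and $x_0$. A vanishing denominator would make $y_m$ even or odd, and so give a zero mode of $L$. By Theorem 2 this happens only for $\kappa=m=0$. For that term, direct integration replaces the fraction by $\ln[(1-x_<)(1+x_>)]$.

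### 4.2. The Myers–Perry black hole

Write $d=2J+1+e$ with $e=0$ or $1$. Introduce coordinates on flat space by

$$t=v-r,\qquad z_i=y_i\,(r+ia_i)\,e^{i\phi_i}\quad(i=1,\dots,J),$$

together with $z_0=r\,y_0$ and $a_0=0$ if $e=1$. The $(y_i,\phi_i)$ are coordinates on the unit sphere $S^{d-2}$. Define

$$A(r)=r^{e-1}\prod_{i=1}^J(r^2+a_i^2),\qquad Z=\sum_i\frac{r^2y_i^2}{r^2+a_i^2},\qquad \Omega_i(r)=\frac{a_i}{r^2+a_i^2},$$

where the sum includes $i=0$ if $e=1$. The black hole [21] has $g^{-1}=\eta^{-1}-(mr/AZ)\,\partial_r^2$ and mass $M=(d-2)\Omega_{d-2}m/16\pi$. Its volume element is the flat one, $AZ\,dv\,dr\,d\Omega$. On functions independent of $r$ its wave operator is therefore that of flat space.

In the coordinates $t$, $r$, $y_i$, $\arg z_i$ the flat metric is $-dt^2+Z\,dr^2+q$, where $q$ is the metric of the ellipsoid $r=\text{const}$. The radial derivative in these coordinates is $\partial_r+X$, with $X=\partial_v+\Omega\cdot\partial_\phi$. Hence

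$$Z\,\Box\Psi=-Z\,\partial_v^2\Psi+X^2\Psi+\frac{A'}{A}X\Psi+\Omega'\cdot\partial_\phi\Psi+\mathrm{div}(Z\,q^{-1}d\Psi),$$

where the divergence is taken on the unit sphere.

At the horizon $A=mr_+$, $X=\xi$ and $A'/A=2\kappa+1/r_+$, and the area element is $A\,d\Omega$. Using (2.18), we obtain the shock wave equation for arbitrary dimension and spins:

$$\mathrm{div}(Z\,q^{-1}df)-Z\,(\Omega\cdot\partial_\phi)^2f+(\Omega'-2\kappa Z\Omega)\cdot\partial_\phi f-\Big[\frac1{r_+}+\kappa(1+Z)\Big]w=-8\pi Z\rho . \tag{4.5}$$

The bracket is positive, so $\theta_0<0$ and Theorem 2 applies to the whole family. At extremality the derivative terms integrate to zero over the sphere. Thus $\Gamma=Z$, and a particle at $x_0$ produces

$$\beta=1+\frac{d-2}{2}\,Z(x_0)\,\frac pM . \tag{4.6}$$

For $d=4$ these formulae reduce to (4.1) and (4.2) with $\Lambda=Q=0$.

### 4.3. The 3-dimensional black hole

The rotating black hole of [22] has $ds^2=-W(r)\,dv^2+2\,dv\,dr+r^2\big(d\phi-r_+r_-\,dv/\ell r^2\big)^2$. Equation (2.17) becomes

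$$f''-\frac{2r_-}{\ell}f'-r_+w=-8\pi r_+^2\rho .$$

For $r_-=r_+$ and a particle at $\phi=0$, the periodic solution is

$$\beta=1+4p,\qquad f=2p\ell\,\Big(\frac{2\pi\,e^{2r_+\phi/\ell}}{e^{4\pi r_+/\ell}-1}-\phi\Big),\qquad 0\le\phi\le2\pi . \tag{4.7}$$

## 5. Discussion and concluding remarks

We have shown that a compact non-expanding black hole horizon carries an exact shock wave for every distribution of massless particles. Three points deserve comment.

1. Uniqueness is asserted within the construction (2.1), in which both sides are pieces of the same background. The particles are neutral and spinless, the horizon is smooth, and the gravitational action is Einstein's. We make no claim about the stability of the extremal solutions.

2. Condition (B) cannot simply be dropped. Without it, the Fredholm alternative says that (2.9) is solvable exactly when $8\pi\rho+(\beta-1)\theta_0$ is orthogonal to the kernel of $L^\dagger$ for some $\beta>0$. On the four-dimensional de Sitter horizon we may take $\theta_0=0$, and $L$ is proportional to $\triangle_{(2)}+2$. The dipole moment of $\rho$ must then vanish. This allows the antipodal pair of particles of [23] but excludes a single particle. The profile proposed for a single particle in [7] jumps at the equator, and so carries an additional source there.

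3. The inequality $\Theta>0$ is the condition that Li and Lucietti [24] impose on extremal horizons under the name "marginally trapped". Here it follows from (B). It also has a meaning for waves. By (A.4), when $\lambda=0$ the integral $\oint\Gamma\,(2\,n\Psi+\theta\Psi)$ is independent of $V$ for solutions of $\Box\Psi=0$. This is the Aretakis charge [25], and its value for $\Psi=1$ is $-\Theta$. So the response (2.13) of an extremal horizon to a particle is inversely proportional to the Aretakis charge of a constant field.

## Appendix A. Geometry of a non-expanding horizon

The first identities below are standard [26]; we derive them to fix signs. The one-form $g(n,\cdot)$ restricts to $-dV$ on $\mathcal H$, and

$$g^{-1}=-k\otimes n-n\otimes k+h^{AB}\partial_A\otimes\partial_B .$$

From (2.3), the curvature operator satisfies

$$\mathcal R(k,\partial_A)k=(\partial_V\omega_A)\,k,\qquad \mathcal R(k,\partial_A)\partial_B=\big(\partial_V\chi_{AB}-D_A\omega_B-\omega_A\omega_B\big)\,k . \tag{A.1}$$

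Contracting with $g^{-1}$ and using the symmetries of the Riemann tensor gives

$$R(k,\partial_A)=\partial_V\omega_A,\qquad R_{AB}=\hat R_{AB}+2\big(\partial_V\chi_{AB}-D_{(A}\omega_{B)}-\omega_A\omega_B\big). \tag{A.2}$$

Together with Appendix B this proves (2.4). The second form of $L$ in (2.5) follows from $h^{AB}R_{AB}=2G(k,n)$.

The Hessian of a function $\Phi(V,x)$ on $\mathcal H$ has components

$$(\nabla d\Phi)_{VV}=\Phi_{,VV},\qquad (\nabla d\Phi)_{VA}=\Phi_{,VA}-\omega_A\Phi_{,V},\qquad (\nabla d\Phi)_{AB}=D_AD_B\Phi-\chi_{AB}\Phi_{,V}. \tag{A.3}$$

The transverse second fundamental form of the cut $V=f$ is $-\nabla d(V-f)$, evaluated on the vectors $\partial_A+f_{,A}k$. It equals $\chi_{AB}(f)+2\omega_{(A}\partial_{B)}f+D_AD_Bf$, whose trace is (2.6).

Since $k(V_-)=1$, we have $\gamma=\nabla^-dV_--\nabla^+dV_-$. By (A.3) the first term is $-\omega\otimes dV_--dV_-\otimes\omega-\chi(V_-)$, and the second is the Hessian of $\Phi(V_+,x)$. Substituting $V_-=\Phi$ gives (2.7).

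Next, (2.3) implies $\nabla_kn=\omega^A\partial_A$. For a spacetime function $\Psi$, with $\theta=h^{AB}\chi_{AB}$, we therefore have on $\mathcal H$

$$\Box\Psi=-2\partial_V(n\Psi)+\triangle\Psi+2\omega^A\partial_A\Psi-\theta\,\partial_V\Psi=-L\Psi-\partial_V\big(2\,n\Psi+\theta\Psi\big). \tag{A.4}$$

In the setting of (2.14), $[\xi,k]=-\kappa k$ and hence $[\xi,n]=\kappa n$. If $(\xi+\kappa)\Psi=1-\beta$, it follows that $\xi(n\Psi)=0$. At $V=0$ the first form of (A.4) then becomes $\triangle f+2\omega^A\partial_Af+\theta_0(\kappa f+\beta-1)$. By (2.15) this equals $-Lf+(\beta-1)\theta_0$, which proves (2.17).

## Appendix B. The matter fields

We allow scalars $\varphi^I$ and field strengths $F^a$ of any degree, with

$$T_{\mu\nu}=K_{IJ}\Big(\partial_\mu\varphi^I\partial_\nu\varphi^J-\tfrac12g_{\mu\nu}\,\partial\varphi^I\!\cdot\partial\varphi^J\Big)+\mathcal N_{ab}\Big(\langle i_\mu F^a,i_\nu F^b\rangle-\tfrac12g_{\mu\nu}\langle F^a,F^b\rangle\Big)-g_{\mu\nu}\,\mathcal V(\varphi).$$

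The matrices $K(\varphi)$ and $\mathcal N(\varphi)$ are positive definite, and $\mathcal N$ couples only forms of equal degree. Put $\tilde F_a=\mathcal N_{ab}*F^b$. The field equations are assumed to have the following form:

- $dF^a$ and $d\tilde F_a$ are sums of exterior products of $d\varphi$, $F$ and $\tilde F$, with coefficients depending on $\varphi$. This allows Chern–Simons couplings and modified Bianchi identities.
- $d(K_{IJ}*d\varphi^J)$ is an algebraic function of $g$, $\varphi$, $d\varphi$ and $F$.

Use a frame $(k,n,e_A)$, with $e_A$ orthonormal, tangent to the surfaces $V=\text{const}$ and independent of $V$. The weight of a component is the number of its arguments equal to $k$ minus the number equal to $n$. Hodge duality preserves the weight.

The quantity $T(k,k)$ is a positive definite quadratic form in the weight $+1$ components of $d\varphi$ and $F$. It vanishes on $\mathcal H$, so these components vanish, and so do those of $*d\varphi$ and $\tilde F$. Thus $\varphi$ is constant on generators, the pullback of $*d\varphi$ to $\mathcal H$ is zero, and the pullbacks of $F$ and $\tilde F$ are annihilated by $i_k$. By the field equations the pullbacks of $dF$ and $d\tilde F$ are also annihilated by $i_k$. Cartan's formula then shows that $F$ and $\tilde F$ restrict on $\mathcal H$ to pullbacks of forms on $S$.

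All of these restrictions are invariant under any map (2.1). The exterior derivative of a piecewise smooth form has a delta function term only if its pullback to the junction jumps. Hence the matter equations hold as distributions in the glued spacetime, and $T_{\mu\nu}$ stays locally bounded.

Finally, $T_{\mu\nu}$ is bilinear in the field strengths, apart from the potential term. Each term of $T(k,e_A)$ contains a factor of weight $+1$, so $T(k,e_A)=0$. For the same reason $T(k,n)$ and $T(e_A,e_B)$ involve only $\varphi$ and components of weight zero. These are determined by the pullbacks of $d\varphi$, $F$ and $\tilde F$, and so are independent of $V$. Einstein's equations give $R(k,\partial_A)=0$ and $\partial_VR_{AB}=0$.

## Appendix C. The sign of the transverse expansion

We prove (2.11). The argument adapts the standard proofs that trapped surfaces are invisible from infinity, in particular that of Chruściel, Galloway and Solis [27].

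Let $C$ be a cut in $\mathcal H_+$ that lies to the future of the endpoint of the curve in (B3). Every cut with large $\min f$ has this property. Enlarge $N$ by a thin open collar to which $t$ extends as a time function, and take all causal relations in the enlarged region. A future-directed causal curve can cross the null boundaries of $N$ only outwards. So a causal curve from $\mathcal T$ to $C$ stays in $N$ after its last meeting with $\mathcal T$.

Let $\tau$ be the supremum of $t$ on $\mathcal T\cap J^-(C)$. This set is non-empty, and $\tau\le\max_Ct$. Choose causal curves in $N$ from $\mathcal T$ to $C$ whose initial times tend to $\tau$. Since $t$ is proper they lie in a compact set, and when parametrized by $t$ they have uniformly bounded speed. A subsequence converges to a causal curve $\sigma$ in $N$ from a point $P\in\mathcal T_\tau$ to a point $P'\in C$.

No timelike curve joins $\mathcal T_\tau$ to $C$. Otherwise the open set $I^-(C)$ would contain points of $\mathcal T$ with $t>\tau$. Now a causal curve from a spacelike submanifold to a point can be deformed to a timelike one, unless it is a normal null geodesic with no focal point before its end ([28], Theorem 10.51). Applying this at both ends, $\sigma$ is a null geodesic normal to $\mathcal T_\tau$ and to $C$, with no focal point of either in its interior.

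At $P$ the tangent of $\sigma$ is the inward null normal. At $P'$ it cannot be along $k$, since $\sigma$ would then be part of a generator of $\mathcal H_+$, which is disjoint from $\mathcal T$. So it is the transverse null normal of $C$.

Near an interior point $Q$ of $\sigma$, the normal null geodesics from $\mathcal T_\tau$ and from $C$ that are close to $\sigma$ form smooth null hypersurfaces $\mathcal N_1$ and $\mathcal N_2$. They are tangent at $Q$. No point of $\mathcal N_2$ lies to the future of $\mathcal N_1$, since this would give a timelike curve from $\mathcal T_\tau$ to $C$.

Write the two hypersurfaces as graphs $x^0=u_1$ and $x^0=u_2$, with $x^0$ a local time coordinate. Then $u_1-u_2$ has a minimum at $Q$. The difference of the expansions $\theta_1-\theta_2$ at $Q$ is a positive multiple of the trace of its Hessian over the spacelike directions normal to $\sigma$. Hence $\theta_2(Q)\le\theta_1(Q)$.

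By the Raychaudhuri equation, both expansions are non-increasing along the affinely parametrized $\sigma$. Therefore

$$\theta_2(P')\le\theta_2(Q)\le\theta_1(Q)\le\theta_1(P)<0,$$

where the last step is (B2). Since $\theta_2(P')$ is a positive multiple of $\theta[f]$ at $P'$, this proves (2.11).
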